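# A barrier proof of continuity for singular nonlocal diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Pablo, Quirós and Rodríguez proved continuity, and pointwise Hölder continuity, of bounded sign-changing weak solutions of $\partial_t\beta(u)+\mathcal Lu=0$. Here $\mathcal L$ is a nonlocal operator with a rough kernel, and $\beta'(0)$ may vanish. We give a short self-contained proof, which compares the solution with one barrier. It uses no De Giorgi iteration and no intermediate-value lemma, and it does not distinguish singular from nonsingular points. It also gives more: continuity for every continuous strictly increasing $\beta$, and Hölder estimates that are uniform across the zero set of $u$.

## 1. Introduction

Let $N\ge1$, $0<\sigma<2$ and $\nu\ge1$. Let $J$ be a symmetric measurable kernel with

$$
\frac{\mathbf 1_{\{|x-y|\le1\}}}{\nu|x-y|^{N+\sigma}}\le J(x,y)\le\frac{\nu}{|x-y|^{N+\sigma}}. \tag{1}
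$$

Put

$$
\mathcal E(f,g)=\frac12\iint (f(x)-f(y))(g(x)-g(y))J(x,y)\,dx\,dy,\qquad \mathcal E(f)=\mathcal E(f,f),
$$

and let $\mathcal H$ be the space of measurable functions with $\mathcal E(f)<\infty$. A *weak solution* of $\partial_t\beta(u)+\mathcal Lu=0$ is a function $u\in L^2_{\rm loc}((0,\infty);\mathcal H)$ with $\beta(u)\in C((0,\infty);L^1_{\rm loc}(\mathbb R^N))$ and

$$
\int_0^\infty\!\!\int\beta(u)\,\partial_t\zeta\,dx\,dt=\int_0^\infty\mathcal E(u,\zeta)\,dt\qquad\text{for all }\zeta\in C_c^\infty(\mathbb R^N\times(0,\infty)).
$$

This is the definition of [PQR18], with $L^1$ relaxed to $L^1_{\rm loc}$. We assume $0<M:=\|u\|_\infty<\infty$.

### Known results

Consider the following hypotheses.

- **(H0)** $\beta\in C^1(\mathbb R)$, $\beta(0)=0$, and $\beta'(s)>0$ for $s\ne0$.
- **(H1)** $\beta'$ is bounded, and $\beta'(s)\ge c|s|^{p-1}$ on $[-M,M]$ for some $c>0$ and $p>1$.
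- **(H2)** For $0<|s|\le M$, the ratio of $\beta'(s)$ to $|s|^{q-1}L(|s|)$ lies between two positive constants. Here $q\ge1$, and $L$ is positive, measurable and slowly varying at $0$.

The main results of [PQR18], Theorems 1.1 and 1.2, say that $u$ is continuous under (H0) and (H1), and Hölder continuous at every point if (H2) also holds. Their Hölder constants and exponents are not uniform near $\{u=0\}$. Nonsingular and degenerate equations had been treated in [AC] and [PQR16].

For pure powers $\beta(s)=|s|^{q-1}s$, Kim, Lee and Prasad [KLP] proved local Hölder estimates for locally bounded local solutions, with time-dependent kernels. Z. Li [Li] recently obtained a modulus of continuity in that setting when the tail is only integrable in time.

The proofs in [PQR18], [KLP] and [Li] all use De Giorgi's method. They need energy inequalities, an iteration over truncation levels, and a second mechanism that makes level sets small enough to start this iteration. In [PQR18] that mechanism is the intermediate-value lemma quoted from [CCV]. Their quantitative estimates also need separate arguments near $u=0$ and away from it.

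### The result

For a compact interval $I$ of positive length $|I|$, define the mean slope and the normalized nonlinearity by

$$
S(I)=\frac{|\beta(I)|}{|I|},\qquad \beta_I(s)=\frac{\beta(\min I+s|I|)-\beta(\min I)}{|\beta(I)|}.
$$

Thus $\beta_I(0)=0$ and $\beta_I(1)=1$.

**Theorem 1.** *Assume (1), and let $\beta:\mathbb R\to\mathbb R$ be continuous and strictly increasing. Let $u$ be a bounded weak solution, and let $t_*>0$.*

**(a)** *After modification on a null set, $u$ is uniformly continuous on $\mathbb R^N\times[t_*,\infty)$. Its modulus of continuity depends only on $N,\sigma,\nu,\beta,M,t_*$.*

**(b)** *If the functions $\beta_I$, $I\subset[-M,M]$, have a common modulus of continuity on $[0,1]$, then $u$ is uniformly Hölder continuous on $\mathbb R^N\times[t_*,\infty)$. The exponent depends only on $N,\sigma,\nu$ and that modulus.*

**(c)** *The hypothesis of (b) holds if $\beta\in C^1(\mathbb R\setminus\{0\})$, $\beta'>0$ off the origin, and (H2) holds with some $q>0$.*

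Since (H0) makes $\beta$ strictly increasing, Theorem 1 contains Theorems 1.1 and 1.2 of [PQR18], and (H1) is not needed. It also contains their Corollary 1.1 and their Theorem 6.1 on degenerate equations.

The main contribution is the proof. To my knowledge, (a) and (b) are also new in this generality. We do not treat the time-dependent kernels or the unbounded tails of [KLP] and [Li].

### The method and its sources

For a rough kernel, $\mathcal L\phi$ need not be bounded even when $\phi$ is smooth. We therefore construct a cut-off function with $\mathcal L\phi\le C$, by solving a stationary problem that does not involve $\beta$.

We use it twice. Testing with $\phi$ shows that mass present at one time persists for a while. Through the jumps, this mass then lifts $u$ above a barrier $\varepsilon(\phi_r(x)-t)$, where $\phi_r$ is a narrower cut-off. Indeed, the deficit of $u$ below the barrier satisfies a differential inequality that forces it to vanish in finite time.

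Several ingredients are borrowed.

- Distant mass acts as a source term in Silvestre's barrier argument for nondivergence equations [Si]. In energy form this is the "good term" of [CCV], also used in [Liao] and [KLP].
- Cut-off functions built from obstacle problems appear, for the Laplacian on metric measure spaces, in [GM]. We bound ours from below by Stampacchia's elliptic truncation argument [St].
- The mass estimate is in the spirit of [HP], the treatment of the time derivative follows [AL], and the intrinsic time scale follows [DB].
- Moving levels are used in [KW] and [Li] to absorb tails. Here the moving level produces extinction in finite time.

Beyond basic real and functional analysis, we use only the Sobolev embedding and, for part (c), Potter's bound for slowly varying functions.

## 2. Four elementary facts

Throughout, $C$ denotes constants depending only on $N,\sigma,\nu$. We write $B_r=B_r(0)$, $f_\pm=\max\{\pm f,0\}$, $v=\beta(u)$, and

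$$
B=B_{1/2},\qquad \delta=\frac{\sigma}{4N}\in\Big(0,\frac12\Big).
$$

Let $X_r$ be the set of bounded nonnegative $f\in\mathcal H$ that vanish outside $B_r$. Note that $\mathcal E(f_\pm)\le\mathcal E(f)$. By (1), $\|f\|_2^2+\mathcal E(f)$ is comparable to $\|f\|^2_{H^{\sigma/2}}$. Also, (1) is preserved by the scaling

$$
J(x,y)\longmapsto R^{N+\sigma}J(x_0+Rx,\,x_0+Ry),\qquad 0<R\le1. \tag{2}
$$

**Testing.** For every bounded, compactly supported $f\in\mathcal H$,

$$
\int\big(v(t_2)-v(t_1)\big)f\,dx=-\int_{t_1}^{t_2}\mathcal E(u(t),f)\,dt. \tag{3}
$$

For smooth $f$ this follows from the definition and the time continuity of $v$. The general case follows by mollifying $f$, since the mollifications converge in $H^{\sigma/2}$.

By a *solution on $[0,\tau]$* we mean a bounded $u\in L^2(0,\tau;\mathcal H)$ with $v\in C([0,\tau];L^1_{\rm loc})$ that satisfies (3) for $0\le t_1<t_2\le\tau$.

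**Disjoint supports.** If $f,g\in\mathcal H$ are nonnegative and $fg=0$, then expanding the product gives

$$
\mathcal E(f,g)=-\iint f(x)g(y)J(x,y)\,dx\,dy\le0. \tag{4}
$$

**A Sobolev–Hölder inequality.** If $0<r\le\frac12$, $f\in X_r$ and $0\le b\in L^1\cap L^\infty$, then

$$
\int fb\le C\,r^{\sigma/4}\,\mathcal E(f)^{1/2}\,\|b\|_1^{\frac12+\delta}\,\|b\|_\infty^{\frac12-\delta}. \tag{5}
$$

Indeed, if $f$ vanishes outside $B$, the pairs $x\in B$, $y\in B_1(x)\setminus B$ show that $\|f\|_2^2\le C\mathcal E(f)$. So the embedding $H^{\sigma/2}\subset H^{\sigma/4}\subset L^{2/(1-2\delta)}$ gives $\|f\|_{2/(1-2\delta)}\le C\mathcal E(f)^{1/2}$. For $f\in X_r$, the scaling (2) with $R=2r$ improves this by a factor $Cr^{\sigma/2-N\delta}=Cr^{\sigma/4}$. Hölder's inequality now gives (5).

**Extinction.** If $Y:[0,T]\to[0,\infty)$ is nonincreasing and $Y\le A|Y'|^{1+\delta}$ a.e., then

$$
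Y(T)>0\quad\Longrightarrow\quad T^{1+\delta}\le C\,A\,Y(0)^\delta. \tag{6}
$$

Indeed, if $Y(T)>0$, the nonincreasing function $Y^{\delta/(1+\delta)}$ has derivative at most $-\frac{\delta}{1+\delta}A^{-1/(1+\delta)}$ a.e. Integrate this over $[0,T]$.

## 3. A cut-off function adapted to the kernel

**Lemma 2.** *There is $\lambda=\lambda(N,\sigma,\nu)>0$ such that, for every $r\in(0,\frac12]$, some $\phi_r\in X_r$ satisfies $\phi_r\le1$, $\phi_r\ge\frac12$ on $B_{r/2}$, and*

$$
\mathcal E(\phi_r,f)\le\lambda r^{-\sigma}\int_{B_r}f\qquad\text{for all bounded }f\in\mathcal H\text{ with }f\ge0. \tag{7}
$$

*Proof.* By (2) it suffices to treat $r=\frac12$. Let $\eta(x)=\min\{1,(2-4|x|)_+\}$, and let $\phi$ minimize

$$
F(g)=\tfrac12\mathcal E(g)-\lambda\int_Bg\qquad\text{over }\{g\in\mathcal H:\ 0\le g\le\eta\}.
$$

The minimizer exists because this is a closed convex subset of a Hilbert space, namely the functions in $\mathcal H$ that vanish outside $B$, with norm $\mathcal E^{1/2}$.

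Let $f$ be as in (7) and let $s>0$. The function $(\phi-sf)_+$ is admissible, so

$$
F(\phi)\le F((\phi-sf)_+)\le F(\phi-sf).
$$

Letting $s\to0$ gives $\mathcal E(\phi,f)\le\lambda\int_Bf$, which implies (7).

It remains to bound $\phi$ from below. For $k\ge0$ put

$$
w=(\eta-\phi-k)_+,\qquad D_k=\{w>0\}\subset B,\qquad Y(k)=\int w .
$$

Then $Y'(k)=-|D_k|$ for a.e. $k$. The function $\phi+sw$ is admissible for $0\le s\le1$, so $\mathcal E(\phi,w)\ge\lambda Y(k)$. By (4), $\mathcal E(w)\le\mathcal E(\eta-\phi,w)$. Adding these and using Cauchy–Schwarz,

$$
\mathcal E(w)+\lambda Y(k)\le\mathcal E(\eta,w)\le C|D_k|^{1/2}\mathcal E(w)^{1/2}.
$$

In the last step we used that only pairs with a point in $D_k$ contribute, and that $\int(\eta(x)-\eta(y))^2J(x,y)\,dy\le C$.

Hence $\mathcal E(w)+\lambda Y(k)\le C|D_k|$, with $C$ independent of $\lambda$. In particular $Y(0)\le C/\lambda$. Also, (5) with $b=\mathbf 1_{D_k}$ gives

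$$
Y(k)\le C|D_k|^{1+\delta}=C|Y'(k)|^{1+\delta}.
$$

By (6), $Y(\frac12)=0$ if $\lambda$ is large enough. Then $\phi\ge\eta-\frac12=\frac12$ on $B_{1/4}$. ∎

## 4. Reduction of the oscillation

A *modulus* is a nondecreasing function $\mu\ge 0$ with $\mu(0+)=0$. Put

$$
H(x)=|x|^{\sigma/2}\,\mathbf 1_{\{|x|\ge1\}}.
$$

**Proposition 3.** *For every modulus $\mu$ there are $\tau,\varepsilon,\rho\in(0,1)$, depending only on $N,\sigma,\nu,\mu$, with $\mu(\varepsilon)\le\frac12$ and $\rho^{\sigma/2}\le\frac14$, such that the following holds.*

*Let $\beta$ be continuous and strictly increasing, with $\beta(0)=0$, $\beta(1)=1$ and modulus of continuity $\mu$ on $[0,1]$. Let $u$ be a solution on $[0,\tau]$ with*

$$
\operatorname{dist}\big(u(x,t),[0,1]\big)\le\varepsilon H(x)\quad\text{a.e.} \tag{8}
$$

*Then either $u\ge\varepsilon/4$ a.e. in $B_\rho\times(\tau/2,\tau)$, or $u\le1-\varepsilon/4$ a.e. there.*

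*Proof.* We choose $\varepsilon$ last. By (8), $0\le u\le1$ in $B_1$, and $u_-\le\varepsilon H$. Since $\int H(y)J(x,y)\,dy\le C$ for $x\in B$, formula (4) gives

$$
\mathcal E(u,f)\le\mathcal E(u_+,f)+C\varepsilon\int f\qquad\text{for }f\in X_{1/2}. \tag{9}
$$

Here and below, estimates involving $\mathcal E$ hold for a.e. $t$.

**Step 1. Mass persists.** Let $\phi=\phi_{1/2}$, so that $\int\phi\ge\frac12|B_{1/4}|$, and let

$$
m(t)=\int v(t)\phi\,\Big/\!\int\phi .
$$

Replacing $u$ by $1-u$ and $\beta(s)$ by $1-\beta(1-s)$ preserves the hypotheses and replaces $m$ by $1-m$. So we may assume $m(0)\ge\frac12$, and we prove the first alternative.

By (9) and (7), $\mathcal E(u,\phi)\le C$. So $m'\ge-C$ by (3). We can therefore fix $\tau=\tau(N,\sigma,\nu)\le\frac14$ such that $m\ge\frac14$ on $[0,\tau]$.

Choose $s_0\in(0,1)$ with $\mu(s_0)\le\frac18$. Then $\beta(s)\le\frac18+s/s_0$ on $[0,1]$, so $\int u\phi\ge\frac{s_0}8\int\phi$. Thus there is $a=a(N,\nu,\mu)>0$ such that

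$$
\frac1\nu\int_Bu(t)\ge2a\qquad\text{for }0\le t\le\tau. \tag{10}
$$

**Step 2. The barrier.** Define $r$ by

$$
\lambda\varepsilon r^{-\sigma}=a,
$$

and take $\varepsilon$ small enough that $r\le\frac12$. Put

$$
\psi(x,t)=\varepsilon\big(\phi_r(x)-t\big),\qquad z=\psi-u_+,\qquad w=z_+ .
$$

Then $0\le w\le\varepsilon\phi_r$, so $w(t)\in X_r$ for a.e. $t$. By (7),

$$
\mathcal E(\psi,w)\le a\int w .
$$

On $B$ we have $z_-\ge u-\varepsilon$, and on $B\times B$ we have $J\ge1/\nu$. So (4) and (10) give

$$
\mathcal E(z,w)=\mathcal E(w)+\iint w(x)z_-(y)J(x,y)\,dx\,dy\ \ge\ \mathcal E(w)+(2a-C\varepsilon)\int w .
$$

Since $u_+=\psi-z$, inequality (9) now yields, for small $\varepsilon$,

$$
\mathcal E(u,w)\le-\mathcal E(w)-(a-C\varepsilon)\int w\le-\mathcal E(w). \tag{11}
$$

**Step 3. The deficit decreases.** For $k\le1$ and $0\le\xi\le1$ let

$$
\Phi(k,\xi)=\int_{-\infty}^k(\beta(s)-\xi)_+\,ds .
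$$

Its partial derivatives are $\partial_k\Phi=(\beta(k)-\xi)_+$ and $\partial_\xi\Phi=-(k-\beta^{-1}(\xi))_+$. So $\Phi$ is Lipschitz, and convex in each variable separately. Define

$$
Y(t)=\int_{B_r}\Phi(\psi,v)\,dx,\qquad b=(\beta(\psi)-v)_+\mathbf 1_{B_r}.
$$

The function $Y$ is continuous and nonnegative. It vanishes at $t$ exactly when $u(t)\ge\psi(t)$ a.e. in $B_r$. We claim that $Y$ is nonincreasing and

$$
-Y'\ge\mathcal E(w)+\varepsilon\|b\|_1\quad\text{a.e.} \tag{12}
$$

Formally $Y'=\mathcal E(u,w)-\varepsilon\|b\|_1$, so this is (11). To prove it, let $0<h<t$. By convexity in each variable, in $B_r$ we have

$$
\begin{aligned}
\Phi(\psi(t),v(t))-\Phi(\psi(t),v(t-h))&\le-w(t)\,\big(v(t)-v(t-h)\big),\\
\Phi(\psi(t),v(t-h))-\Phi(\psi(t-h),v(t-h))&\le-\varepsilon h\,\big(\beta(\psi(t))-v(t-h)\big)_+ .
\end{aligned}
$$

Add these, integrate over $B_r$, and apply (3) with $f=w(t)$:

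$$
\frac{Y(t)-Y(t-h)}h\le\frac1h\int_{t-h}^t\mathcal E(u(s),w(t))\,ds-\varepsilon\int_{B_r}\big(\beta(\psi(t))-v(t-h)\big)_+\,dx .
$$

Now integrate over $t_1<t<t_2$, where $0<t_1<t_2\le\tau$, and let $h\to0$. The first term on the right converges because $u(x,t)-u(y,t)$ and $w(x,t)-w(y,t)$ belong to $L^2(J\,dx\,dy\,dt)$, where time averages converge in norm. The other terms converge by the time continuity of $Y$ and $v$. We obtain

$$
Y(t_2)-Y(t_1)\le\int_{t_1}^{t_2}\big(\mathcal E(u,w)-\varepsilon\|b\|_1\big)\,dt .
$$

Together with (11), this proves the claim.

**Step 4. The deficit vanishes.** In $B_r$ we have $\Phi(\psi,v)\le wb$, $w\le\varepsilon$ and $b\le\beta(\varepsilon)\le\mu(\varepsilon)$. Hence

$$
Y(0)\le Cr^N\varepsilon\,\mu(\varepsilon).
$$

By (5) and (12),

$$
Y\le\int wb\le A|Y'|^{1+\delta},\qquad A=C\,r^{\sigma/4}\,\varepsilon^{-\frac12-\delta}\,\mu(\varepsilon)^{\frac12-\delta}.
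$$

Since $N\delta=\sigma/4$,

$$
A\,Y(0)^\delta\le C\Big(\frac{r^\sigma\mu(\varepsilon)}{\varepsilon}\Big)^{1/2}=C\Big(\frac{\lambda\,\mu(\varepsilon)}{a}\Big)^{1/2}.
$$

The right side tends to $0$ with $\varepsilon$, while $\tau$ does not depend on $\varepsilon$. Fix $\varepsilon$ so small that (6) forces $Y(\tau/2)=0$, and also so that $\mu(\varepsilon)\le\frac12$. Then $Y=0$ on $[\tau/2,\tau]$, and therefore

$$
u\ge\psi\ge\varepsilon\big(\tfrac12-\tau\big)\ge\varepsilon/4\qquad\text{a.e. in }B_{r/2}\times(\tau/2,\tau).
$$

Take $\rho=\min\{r/2,\,16^{-1/\sigma}\}$. ∎

## 5. Proof of Theorem 1

### Parts (a) and (b)

Fix $\omega\in[0,2M)$ such that the functions $\beta_I$ with $I\subset[-M,M]$ and $|I|>\omega$ have a common modulus $\mu$ on $[0,1]$. In case (b) we take $\omega=0$. In case (a) every $\omega\in(0,2M)$ is allowed. Indeed, $\beta$ is uniformly continuous on $[-M,M]$, and by compactness $|\beta(I)|$ has a positive lower bound when $|I|\ge\omega$.

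Let $\tau,\varepsilon,\rho$ be given by Proposition 3. Put $I_0=[-M,M]$, and fix $r_0\in(0,1]$ with $S(I_0)r_0^\sigma<t_*$. Let $x_0\in\mathbb R^N$ and $t_0\ge t_*$.

We construct nested intervals $I_k$ of length $2M(1-\varepsilon/4)^k$, stopping if $|I_k|\le\omega$. With

$$
r_k=\rho^kr_0,\qquad T_k=\tau S(I_k)r_k^\sigma,\qquad H_k(x)=H\big((x-x_0)/r_k\big),
$$

they will satisfy

$$
\operatorname{dist}(u,I_k)\le\varepsilon|I_k|H_k\qquad\text{a.e. in }\mathbb R^N\times(t_0-T_k,t_0). \tag{13}
$$

For $k=0$ the left side is zero. Suppose that (13) holds for $k$ and that $|I_k|>\omega$. The function

$$
\tilde u(x,t)=\frac{u\big(x_0+r_kx,\ t_0-T_k+S(I_k)r_k^\sigma t\big)-\min I_k}{|I_k|}
$$

is a solution on $[0,\tau]$, with nonlinearity $\beta_{I_k}$ and with the kernel (2) for $R=r_k$. By (13) it satisfies (8). Proposition 3 therefore gives an interval $I_{k+1}$, obtained by removing the fraction $\varepsilon/4$ from one end of $I_k$, such that

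$$
u\in I_{k+1}\qquad\text{a.e. in }B_{r_{k+1}}(x_0)\times(t_0-T_k/2,\,t_0).
$$

We have $|I_{k+1}|\ge\frac12|I_k|$. Since $\mu(\varepsilon)\le\frac12$, we also have $|\beta(I_{k+1})|\ge\frac12|\beta(I_k)|$. So $S(I_{k+1})/S(I_k)\in[\frac12,2]$, and

$$
\tfrac12\rho^\sigma T_k\le T_{k+1}\le2\rho^\sigma T_k\le\tfrac12T_k. \tag{14}
$$

This proves (13) for $k+1$ inside $B_{r_{k+1}}(x_0)$. Outside that ball, $H_{k+1}\ge1$ and $H_k\le\rho^{\sigma/2}H_{k+1}\le\frac14H_{k+1}$. Hence

$$
\operatorname{dist}(u,I_{k+1})\le\frac\varepsilon4|I_k|+\varepsilon|I_k|H_k\le\frac\varepsilon2|I_k|H_{k+1}\le\varepsilon|I_{k+1}|H_{k+1}.
$$

This completes the induction.

Put $\gamma=\min\{\rho,\rho^\sigma/2\}$ and $d=\min\{r_0,T_0\}$. These do not depend on $(x_0,t_0)$. By (14), both $r_k$ and $T_k$ are at least $\gamma^kd$. Whether or not the construction stops, (13) gives, for every $k\ge0$,

$$
\operatorname*{ess\,osc}_{B_{\gamma^kd}(x_0)\times(t_0-\gamma^kd,\,t_0)}u\ \le\ \max\big\{\omega,\ 2M(1-\varepsilon/4)^k\big\}. \tag{15}
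$$

Every space-time ball of radius $\gamma^kd/2$ centred in $\mathbb R^N\times[t_*,\infty)$ lies in one of these cylinders. The right side of (15) can be made arbitrarily small by choosing first $\omega$ and then $k$. So the averages of $u$ over balls converge uniformly on $\mathbb R^N\times[t_*,\infty)$ as the radius tends to $0$. Their limit is a continuous representative of $u$.

For this representative, $|u(P)-u(P')|$ is at most the right side of (15) whenever $|P-P'|<\gamma^kd/2$. This proves (a). For $\omega=0$ it proves (b), with exponent

$$
\alpha=\frac{\log(1-\varepsilon/4)}{\log\gamma}.
$$

### Part (c)

This part concerns $\beta$ alone. Here $K$ denotes constants depending on $\beta$ and $M$. Let $\kappa=\frac12\min\{q,1\}$. Potter's bound [BGT, Theorem 1.5.6] provides $s_1\in(0,M)$ such that

$$
L(s)/L(s')\le2\max\{(s/s')^\kappa,(s'/s)^\kappa\}\qquad\text{for }0<s,s'\le s_1 .
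$$

Since $\beta'$ is continuous and positive off the origin, (H2) shows that $\beta'(s)$ is comparable to $|s|^{q-1}L(\min\{|s|,s_1\})$ for $0<|s|\le M$. As $q-\kappa\ge\kappa$, it follows that

$$
\beta'(s)\le K\,(|s'|/|s|)^{1-\kappa}\,\beta'(s')\qquad\text{for }s,s'\in[-M,M],\quad 0<|s|\le2|s'| .
$$

Let $I\subset[-M,M]$ and $R=\max_{s\in I}|s|$. The set $\{s'\in I:|s'|\ge R/2\}$ has measure at least $|I|/4$. Average the last inequality over this set, and use that $R\le|s|+|I|$ for $s\in I$. We get

$$
\frac{\beta'(s)}{S(I)}\le K\Big(\frac R{|s|}\Big)^{1-\kappa}\le K\Big(1+\Big(\frac{|I|}{|s|}\Big)^{1-\kappa}\Big)\qquad\text{for }s\in I\setminus\{0\}.
$$

Equivalently, $\beta_I'(\xi)\le K(1+|\xi-\xi_I|^{\kappa-1})$ on $[0,1]\setminus\{\xi_I\}$, where $\xi_I=-(\min I)/|I|$. Integrating gives

$$
|\beta_I(\xi)-\beta_I(\xi')|\le K|\xi-\xi'|^\kappa\qquad\text{for }\xi,\xi'\in[0,1],
$$

with $K$ independent of $I$. ∎
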